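\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmIntr}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\triv}{\mathcal{O}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A parity proof of the special linear projective bundle theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A^*(-)$ be an $SL$-oriented representable ring cohomology theory in which the stable Hopf map is inverted. An action of $\Gm$ on a smooth variety splits its cohomology into an even and an odd part. Using this splitting we give a short proof of Ananyevskiy's projective bundle theorem for the special linear Grassmann bundles $SGr(2,\Tc)$, for every rank and over every smooth base. The proof needs neither computations in stable cohomotopy groups nor deformation to the normal bundle. The splitting principle and the cohomology rings of $SGr(a,\Tc)$, when the rank or the corank of the subspace is even, are recovered as consequences.
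\end{abstract}

\maketitle

\section{Introduction.}

For an oriented cohomology theory the projective bundle theorem has a familiar inductive proof. The complement to a hyperplane in $\PP^n$ has the cohomology of a point, so the localization sequence splits, and each step adds one more power of a Chern class to the basis. Panin and Walter \cite{PW1} found a counterpart of this theorem for symplectically oriented theories.

The counterpart for $SL$-oriented theories $A^*(-)$ with inverted stable Hopf map $\eta$ is due to Ananyevskiy \cite[\S 8]{An1}. Here one takes a vector bundle $\Tc$ with trivialized determinant and the variety $SGr(2,\Tc)$ of oriented planes in it. This variety carries a tautological subbundle $\Tc_1$ and a tautological quotient bundle $\Tc_2$, with Euler classes $e_1$ and $e_2$.

\begin{thmIntr}[Ananyevskiy]
Let $\Tc$ be a special linear bundle of rank $r\ge 3$ over a smooth variety $X$. Then $A^*(SGr(2,\Tc))$ is a free $A^*(X)$-module with the basis
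\[
1,e_1,\dots,e_1^{r-2}\quad\text{for odd $r$},\qquad\quad 1,e_1,\dots,e_1^{r-2},e_2\quad\text{for even $r$}.
\]
\end{thmIntr}

The obstacle to the usual induction is that the complement to $SGr(2,N-1)$ in $SGr(2,N)$ is a motivic sphere. Every step thus produces an extra class, and these classes have to cancel in pairs. In \cite{An1} this is handled by a long computation of a connecting homomorphism in stable cohomotopy groups, a comparison of the Euler classes of dual bundles, and the determination of the kernel of a pushforward map. The pushforwards are built by deformation to the normal bundle, and their base change and composition properties are used.

In this paper all of that is replaced by a symmetry argument. Invertibility of $\eta$ makes $A^*(\Gm)$ the group ring of $\Z/2$, so every action of $\Gm$ splits cohomology into an even and an odd part. There is no need to invert $2$. Let $\Gm$ act on $SGr(2,N)$ through $\diag(t,1,\dots,1)$. The even part of the cohomology of each of the above spheres is the cohomology of a point, so the classical induction computes the even part of $A^*(SGr(2,N))$. For odd $N$ a look at scalar matrices shows that the odd part is zero. For even $N$ one also needs a basis for the cohomology of $\A^{N-1}-\{0\}$, and parity provides it through a version of the hairy ball argument. The model for all this is topological: a reflection splits the cohomology of a real oriented Grassmannian with coefficients in $\Z[1/2]$ into two eigenspaces.

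Several ingredients are known. Lemma~\ref{lem_Gm} on $A^*(\Gm)$ is a form of Morel's relations $\langle t\rangle=1+\eta[t]$ and $\langle t^2\rangle=1$ \cite{Mor}; see \cite[\S 2]{Ha1} for a version on the level of spaces. We include a direct proof. Scaling by the coordinate of $\Gm$ was used by Levine \cite{Le1}, \cite[Lemma~4.3]{Le2} and Ananyevskiy \cite[Theorem~7.4]{An3} to show that $\eta$ kills Euler classes in odd rank, and our grading is a systematic form of their trick. A comparison of diagonal matrices by means of elementary ones, similar to ours, occurs in \cite[\S 4]{An2}. The exact sequence~\eqref{eq_seq} and the final passage from odd to even rank are taken from \cite[\S 8]{An1}. Haution \cite{Ha2} proved a related theorem for the ordinary Grassmann bundles $Gr(2,E)$ and hyperbolically oriented theories, relying on the study of projective bundles in the $\eta$-periodic category made in \cite{Ha1}. To our knowledge, the use of the parity grading to prove Theorems~\ref{thm_sphere} and~\ref{thm_main} is new.

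Section~2 lists the formal properties of $A^*(-)$. The proof occupies Sections~3--5 and uses no other facts about cohomology. In Sections~6 and~7 we derive the splitting principle and the cohomology rings of the special linear Grassmannians. We have nothing to add to the passage from these rings to $A^*(BSL_n)$ given in \cite[\S 12]{An1}.

\section{Preliminaries on $SL$-oriented cohomology theories.}

Let $k$ be a field. A \textit{pair} $(Y,U)$ consists of a smooth variety $Y$ over $k$ and an open subset $U$. We write $\A^m_X-\{0\}$ for $X\times(\A^m-\{0\})$, and $v_1,\dots,v_m$ for the standard basis of $k^m$. Removing the zero section from a vector bundle $E$ gives a variety denoted by $E^0$.

A \textit{special linear bundle} is a vector bundle together with a trivialization of its determinant. The quotient of a special linear bundle $\Tc$ by a special linear subbundle $\Tc'$ is special linear via $\det \Tc'\otimes\det(\Tc/\Tc')\cong\det \Tc$.

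Fix a commutative monoid $A$ in the motivic stable homotopy category $\SH(k)$ with a normalized special linear orientation \cite[Definition~5.1]{PW2}. Let $\eta\in A^{-1,-1}(pt)$ be the element obtained by stabilizing the Hopf map $H\colon \A^2-\{0\}\to\PP^1$, $(x,y)\mapsto[x:y]$. Following \cite{An1}, put
\[
A^*(Y,U)=\left(A^{*,*}(Y/U)[\eta^{-1}]\right)^{*,0},\qquad A^*(Y)=A^*(Y,\emptyset).
\]
A class of bidegree $(p,q)$ is moved to degree $p-q$ by multiplication with $\eta^q$. The product in $A^*(-)$ is graded commutative. Pullbacks are denoted by $f^A$, and pullbacks along projections are usually omitted from the notation. The theory has the following standard properties.

(1) \textit{Localization and excision.} A pair $(Y,U)$ gives a natural long exact sequence of $A^*(Y)$-modules
\[
\dots\to A^*(Y,U)\to A^*(Y)\to A^*(U)\xrightarrow{\partial}A^{*+1}(Y,U)\to\dots
\]
If $Y=U\cup\Omega$ with $\Omega$ open, then $A^*(Y,U)\cong A^*(\Omega,\Omega\cap U)$. A cover of $Y$ by two open subsets gives a Mayer--Vietoris sequence for $A^*(Y,U)$.

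(2) \textit{Homotopy invariance.} The pullback along an affine bundle is an isomorphism. In particular, $\A^1$-homotopic morphisms induce the same pullback.

(3) \textit{Suspension.} External product with the suspension class $\theta\in A^1(\A^1,\Gm)$ is an isomorphism. Thus $A^*(\A^m_X,\A^m_X-\{0\})$ is a free $A^*(X)$-module generated by $\theta_1\cdots\theta_m$, where $\theta_i$ is the pullback of $\theta$ along the $i$-th coordinate.

(4) \textit{The Hopf map.} For every smooth $Y$ the pullback
\[
(id\times H)^A\colon A^*(Y\times\PP^1)\to A^*(\A^2_Y-\{0\})
\]
is an isomorphism. This restates the invertibility of $\eta$: base points split off a copy of $A^*(Y)$ on both sides, and on the remaining summands the map is, up to suspension isomorphisms, multiplication by $\eta$.

(5) \textit{Thom classes.} A special linear bundle $\Tc$ of rank $r$ over $X$ has a class $th(\Tc)\in A^r(\Tc,\Tc^0)$ that freely generates $A^*(\Tc,\Tc^0)$ over $A^*(X)$. These classes are compatible with pullbacks and with isomorphisms of special linear bundles. In Sections~6 and~7 we also use that they are multiplicative for direct sums of bundles of even rank, and that $th(\triv^2_X)=\pm\theta_1\theta_2$.

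The \textit{Euler class} $e(\Tc)\in A^r(X)$ is the pullback of $th(\Tc)$ along the zero section. Any section $s$ is homotopic to the zero one, so $e(\Tc)$ is the image of $s^Ath(\Tc)\in A^r(X,\{s\ne0\})$. In particular, $e(\Tc)=0$ if $s$ vanishes nowhere. By (1), (2) and (5),
\begin{equation}
\label{eq_gysin}
\ker\left(A^*(X)\to A^*(\Tc^0)\right)=A^*(X)\,e(\Tc).
\end{equation}

\begin{rem}
\label{rem_MV}
Theorems~\ref{thm_sphere} and~\ref{thm_main} below assert that certain classes, defined naturally in terms of a special linear bundle over $X$, form a basis over $A^*(X)$. By the Mayer--Vietoris sequence and the five lemma, such an assertion holds over $U\cup U'$ once it holds over $U$, $U'$ and $U\cap U'$. A special linear bundle is locally isomorphic to $\triv^r$ with the standard trivialization of the determinant: take a local frame and rescale its first vector. By induction on the size of a trivializing cover it therefore suffices to treat $\triv_X^r$ for all smooth $X$.
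\end{rem}

\section{The Hopf map and parity.}

\begin{definition}
Let $u$ be an invertible function on a smooth variety $Y$. The automorphism $(y,z)\mapsto(y,u(y)z)$ of the pair $(Y\times\A^1,Y\times\Gm)$ pulls $\theta$ back to $\langle u\rangle\theta$ for a unique $\langle u\rangle\in A^0(Y)$.
\end{definition}

These classes commute with pullbacks and satisfy $\langle 1\rangle=1$ and $\langle uv\rangle=\langle u\rangle\langle v\rangle$. Let $t$ be the coordinate on $\Gm$. The next lemma is the only place where property (4) is used.

\begin{lemma}
\label{lem_Gm}
For every pair $(Y,U)$, each element of $A^*(\Gm\times Y,\Gm\times U)$ is uniquely of the form $a+\langle t\rangle b$ with $a,b\in A^*(Y,U)$. Moreover, $\langle t\rangle^2=1$.
\end{lemma}
\begin{proof}
By the five lemma we may assume that $U=\emptyset$. Let $L$ be the line bundle $\triv(-1)$ over $Y\times\PP^1$. The projection $L^0\to Y\times\PP^1$ is $id\times H$, so $A^*(L,L^0)=0$ by (4). Over the two standard charts of $\PP^1$ the bundle $L$ is trivial, with transition function $t$. Hence, by (2) and (3), the Mayer--Vietoris sequence of $(L,L^0)$ for these charts reduces to an isomorphism
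\[
A^*(Y)\oplus A^*(Y)\xrightarrow{\simeq}A^*(\Gm\times Y),\qquad (a,b)\mapsto a-\langle t\rangle b.
\]

Now write $\langle t\rangle^2=a+\langle t\rangle b$ with $a,b\in A^0(pt)$. Pulling back along the multiplication $(s,t)\mapsto st$ we get
\[
(a+\langle s\rangle b)\langle t\rangle^2=a+\langle s\rangle\langle t\rangle b.
\]
The coefficients of $\langle s\rangle$ give $\langle t\rangle^2b=\langle t\rangle b$. Thus $\langle t\rangle b=b$, and $b=0$ by uniqueness. Setting $t=1$ shows that $a=1$.
\end{proof}

\begin{definition}
Let $\mu\colon\Gm\times Y\to Y$ be an action preserving an open subset $U$. A class $x\in A^*(Y,U)$ is \textit{even} if $\mu^Ax=x$, and \textit{odd} if $\mu^Ax=\langle t\rangle x$. The groups of even and odd classes are denoted by $A^*(Y,U)^+$ and $A^*(Y,U)^-$. This parity is unrelated to the cohomological degree.
\end{definition}

\begin{lemma}
\label{lem_parity}
We have $A^*(Y,U)=A^*(Y,U)^+\oplus A^*(Y,U)^-$. Both summands are preserved by equivariant pullbacks, by $\partial$, and by products with even classes. In particular, the even parts of the terms of the localization sequence form an exact sequence.
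\end{lemma}
\begin{proof}
Write $\mu^Ax=a+\langle t\rangle b$ as in Lemma~\ref{lem_Gm}. Setting $t=1$ gives $x=a+b$. Pulling $x$ back along $(s,t,y)\mapsto s(ty)=(st)y$ gives
\[
\mu^Aa+\langle s\rangle\,\mu^Ab=a+\langle s\rangle\langle t\rangle b.
\]
Comparing the coefficients of $1$ and $\langle s\rangle$ we see that $a$ is even and $b$ is odd. A class that is both even and odd satisfies $x=\langle t\rangle x$, so it is zero by Lemma~\ref{lem_Gm}. The remaining claims hold since the operations in question commute with $\mu^A$, with the pullback along the projection, and with multiplication by $\langle t\rangle$.
\end{proof}

In what follows $\Gm$ always acts trivially on the base $X$, so that the even and odd parts are $A^*(X)$-modules.

\begin{lemma}
\label{lem_even_sphere}
Let $\Gm$ act on $\A^m$ by $\diag(t^{d_1},\dots,t^{d_m})$, where $d=d_1+\dots+d_m$ is odd. Then the pullback $A^*(X)\to A^*(\A^m_X-\{0\})^+$ is an isomorphism.
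\end{lemma}
\begin{proof}
The homomorphism $\mu^A$ multiplies the generator $\theta_1\cdots\theta_m$ by $\langle t\rangle^d=\langle t\rangle$. Hence $A^*(\A^m_X,\A^m_X-\{0\})^+=0$, while $A^*(\A^m_X)^+=A^*(X)$. Now take the even part of the localization sequence.
\end{proof}

\section{Punctured bundles of odd rank.}

Let $E$ be a special linear bundle. Its pullback to $E^0$ has a tautological nowhere vanishing section. We denote by $\Tc_E$ the special linear quotient by the trivialized line subbundle that this section spans. The following theorem is the main result of \cite[\S 7]{An1}; for Witt groups of a punctured affine space it goes back to Balmer and Gille \cite{BG}.

\begin{theorem}
\label{thm_sphere}
Let $E$ be a special linear bundle of odd rank $m\ge3$ over a smooth variety $X$. Then $1,e(\Tc_E)$ is a basis of $A^*(E^0)$ over $A^*(X)$.
\end{theorem}
\begin{proof}
By Remark~\ref{rem_MV} we may assume that $E^0=\A^m_X-\{0\}$. Let $I\subset A^*(E^0)$ be the ideal of classes vanishing on $X\times\{v_1\}$. Then $A^*(E^0)=A^*(X)\oplus I$, and $\partial$ maps $I$ isomorphically onto $A^{*+1}(E,E^0)$. So $I$ is freely generated over $A^*(X)$ by a class $\sigma$ of degree $m-1$.

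We claim that the ideal $K=A^*(E^0)\,e(\Tc_E)$ equals $I$. Let $V\subset E\times_XE$ be the variety of linearly independent pairs $(v,w)$, with the projections $q_1,q_2\colon V\to E^0$. The map $(v,w)\mapsto(v,\,w\bmod v)$ makes $V$ an affine bundle over $\Tc_E^0$, so $K=\ker q_1^A$ by \eqref{eq_gysin}. Since $v_1=q_1(v_1,v_2)$, we have $K\subset I$.

Let $\Gm$ act on $E^0$ by scalars, and on $V$ by $t(v,w)=(tv,w)$. Take an odd class $x\in A^*(E^0)$. Then $q_1^Ax$ is odd because $q_1$ is equivariant, and $q_2^Ax$ is even because $q_2$ is invariant. But $(1-z)v+zw$ is a homotopy between $q_1$ and $q_2$, so $q_1^Ax=q_2^Ax=0$. Thus
\[
A^*(E^0)^-\subset K\subset I.
\]
Since $m$ is odd, Lemma~\ref{lem_even_sphere} shows that $A^*(E^0)^-$ is a complement to $A^*(X)$. So is $I$, hence both inclusions are equalities, and the claim follows.

We can now write $e(\Tc_E)=c\sigma$ with $c\in A^0(X)$, and $\sigma=y\,e(\Tc_E)$ with $y\in A^0(E^0)$. As $I$ is an ideal, $y\sigma=c'\sigma$ for some $c'\in A^0(X)$. Then $\sigma=cc'\sigma$, so $c$ is invertible and $e(\Tc_E)$ freely generates $I$ over $A^*(X)$.
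\end{proof}

\section{The projective bundle theorem.}

\begin{definition}
Let $\Tc$ be a special linear bundle of rank $r$ over $X$ and let $0<a<r$. The \textit{special linear Grassmann bundle} $SGr(a,\Tc)$ is the variety of nonzero decomposable elements $\beta\in\Lambda^a\Tc$. Such an element determines an $a$-dimensional subspace and trivializes its determinant. These subspaces form a special linear subbundle $\Tc_1$ of the pullback of $\Tc$, and $\Tc_2$ denotes the quotient. For $\Tc=\triv^r_{pt}$ we write $SGr(a,r)$.
\end{definition}

\begin{theorem}
\label{thm_main}
Let $\Tc$ be a special linear bundle of rank $r\ge3$ over a smooth variety $X$. Put $e_1=e(\Tc_1)$ and $e_2=e(\Tc_2)$. Then $A^*(SGr(2,\Tc))$ is a free $A^*(X)$-module with the basis
\begin{enumerate}
\item $1,e_1,\dots,e_1^{r-2}$ if $r$ is odd,
\item $1,e_1,\dots,e_1^{r-2},e_2$ if $r$ is even.
\end{enumerate}
\end{theorem}
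\begin{proof}
By Remark~\ref{rem_MV} we may assume that $\Tc=\triv_X^r$. For $N\ge1$ let $G_N$ be the product of $X$ with the variety of nonzero decomposable bivectors in $\Lambda^2k^N$. Thus $G_1=\emptyset$, $G_2=X\times\Gm$ and $G_r=SGr(2,\Tc)$. We use the notation $\Tc_1$ and $e_1$ on every $G_N$.

Let $\Gm$ act on $k^N$ by $g_t=\diag(t,1,\dots,1)$. This induces actions on $G_N$ and on the total space of $\Tc_1$. The map $g_t$ sends the plane of $\beta$, oriented by $\beta$, to the plane of $g_t\beta$, oriented by $g_t\beta$. So the action on $\Tc_1$ is by isomorphisms of special linear bundles, and $th(\Tc_1)$ and $e_1$ are even by naturality.

\textbf{An exact sequence.}
For $N\ge2$ write
\[
\beta=\beta'+w\wedge v_N,\qquad \beta'\in\Lambda^2k^{N-1},\quad w\in k^{N-1}.
\]
The Pl\"ucker relations for $\beta$ say that $\beta'$ is decomposable (possibly zero) and that $\beta'\wedge w=0$. Hence $G_N$ is the union of the following two invariant open subsets.
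\begin{itemize}
\item $U=\{w\ne0\}$ is a vector bundle over $\A^{N-1}_X-\{0\}$, with fiber $w\wedge k^{N-1}$ over $w$ and with zero section $j(w)=w\wedge v_N$.
\item $\Omega=\{\beta'\ne0\}$ is the total space of $\Tc_1$ over $G_{N-1}$, and $\Omega\cap U$ is the complement to its zero section.
\end{itemize}
The Thom isomorphism, excision and homotopy invariance give isomorphisms
\begin{gather*}
A^{*-2}(G_{N-1})\cong A^*(\Omega,\Omega\cap U)\cong A^*(G_N,U),\\
A^*(U)\cong A^*(\A^{N-1}_X-\{0\}),
\end{gather*}
all of which preserve parity. The localization sequence of $(G_N,U)$ becomes a parity preserving exact sequence
\begin{equation}
\label{eq_seq}
\dots\to A^{*-2}(G_{N-1})\xrightarrow{i_A}A^*(G_N)\xrightarrow{j^A}A^*(\A^{N-1}_X-\{0\})\to\dots
\end{equation}

Up to sign, $w$ is the contraction of $\beta$ with the last coordinate function, so it lies in the plane of $\beta$. Thus $\beta\mapsto w$ is a section $s$ of $\Tc_1$ over $G_N$, and the class $\xi=s^Ath(\Tc_1)\in A^2(G_N,U)$ maps to $e_1\in A^2(G_N)$. Over $\Omega$ the projection $k^N\to k^{N-1}$ takes $\beta$ to $\beta'$ and fixes $w$. It therefore identifies the special linear bundle $\Tc_1|_\Omega$ with the pullback of $\Tc_1$ from $G_{N-1}$, and identifies $s$ with the tautological section. Hence $\xi$ restricts to the Thom class of $\Omega\to G_{N-1}$, and the above isomorphism $A^{*-2}(G_{N-1})\cong A^*(G_N,U)$ takes $e_1^l$ to $e_1^l\xi$. This gives
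\begin{equation}
\label{eq_push}
i_A(e_1^l)=e_1^{l+1},\qquad l\ge0.
\end{equation}

\textbf{The even part.}
By Lemma~\ref{lem_even_sphere} the even part of $A^*(\A^{N-1}_X-\{0\})$ is $A^*(X)$, and $j^A(1)=1$. So the even part of \eqref{eq_seq} breaks into short exact sequences
\[
0\to A^{*-2}(G_{N-1})^+\xrightarrow{i_A}A^*(G_N)^+\to A^*(X)\to0.
\]
Starting from $G_1=\emptyset$ and using \eqref{eq_push}, we find that $1,e_1,\dots,e_1^{N-2}$ is a basis of $A^*(G_N)^+$ for every $N\ge2$.

\textbf{$N$ is odd.}
We show that $A^*(G_N)^-=0$. Consider the morphisms $f_0,f_1\colon\Gm\times G_N\to G_N$ induced by the matrices $\diag(t^N,1,\dots,1)$ and $\diag(t,\dots,t)$, that is,
\[
f_0(t,\beta)=g_{t^N}\beta,\qquad f_1(t,\beta)=t^2\beta.
\]
The quotient of these matrices has determinant $1$, so it is a product of elementary matrices over the Euclidean ring $k[t,t^{-1}]$. Multiplying the off-diagonal entry of each factor by a parameter $z\in\A^1$ we get a homotopy between $f_0$ and $f_1$.

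Let $x\in A^*(G_N)$ be odd. Then $f_0^Ax=\langle t\rangle^Nx=\langle t\rangle x$. On the other hand, by Lemma~\ref{lem_Gm} the pullback of $x$ along $(t,\beta)\mapsto t\beta$ has the form $a+\langle t\rangle b$, and setting $t=1$ gives $a+b=x$. Hence $f_1^Ax=a+\langle t\rangle^2b=x$. Thus $x=\langle t\rangle x$, so $x=0$. This proves (1).

\textbf{$N$ is even.}
Let $N\ge4$ and $E=\triv_X^{N-1}$. The isomorphisms $k^{N-1}/kw\cong k^N/(kw+kv_N)$ identify $\Tc_E$ with $j^*\Tc_2$. The trivializations of the determinants agree, since $w\wedge v_N\wedge\omega=w\wedge\omega\wedge v_N$ for $\omega\in\Lambda^{N-2}k^{N-1}$. By Theorem~\ref{thm_sphere}, $j^A$ takes $1,e_2$ to a basis of $A^*(\A^{N-1}_X-\{0\})$. Hence \eqref{eq_seq} breaks into split short exact sequences. By (1) and \eqref{eq_push}, the image of $i_A$ has the basis $e_1,\dots,e_1^{N-2}$. This proves (2).
\end{proof}

\begin{cor}
We have $A^*(SGr(2,2n+1))\cong A^*(pt)[e_1]/(e_1^{2n})$.
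\end{cor}
\begin{proof}
Since $1=0$ on $G_1=\emptyset$, formula \eqref{eq_push} shows by induction that $e_1^{N-1}=0$ on $G_N$. There are no further relations by Theorem~\ref{thm_main}.
\end{proof}

\begin{rem}
No restriction on the characteristic of $k$ was needed. The proof of part (1) involves Thom classes of rank $2$ bundles only, so it applies to symplectically oriented theories with inverted $\eta$ as well.
\end{rem}

\section{The splitting principle.}

The proof of the main theorem is complete. In the last two sections we recover its main consequences from \cite[\S\S 9--12]{An1}, following the same general plan.

\begin{cor}
\label{cor_split}
Let $\Tc$ be a special linear bundle of rank $r$ over a smooth variety $X$ and put $n=[r/2]$. There is a smooth morphism $f\colon Y\to X$ such that $A^*(Y)$ is a free $A^*(X)$-module with a basis containing $1$, and $f^*\Tc$ is the direct sum of rank $2$ special linear bundles $\Uc_1,\dots,\Uc_n$ and, for odd $r$, of a trivialized line bundle.
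\end{cor}
\begin{proof}
For $r\le2$ take $Y=X$. Otherwise pass to $SGr(2,\Tc)$, then to the affine bundle of splittings of the projection onto $\Tc_2$, and repeat with $\Tc_2$. The products of the bases given by Theorem~\ref{thm_main} form a basis of $A^*(Y)$.
\end{proof}

From now on we assume, as in \cite{An1}, that the characteristic of $k$ is not $2$. Panin and Walter \cite{PW1} attach to a symplectic bundle $F$ natural \textit{Borel classes} $b_i(F)\in A^{2i}(X)$. The total class $b_*(F)=\sum b_i(F)z^i$ is multiplicative for orthogonal sums and equals $1+e(F)z$ in rank $2$. (The sign of $b_1$ is a matter of convention and cancels below.) The \textit{Pontryagin classes} of a vector bundle $E$ are $p_i(E)=(-1)^ib_{2i}(E\oplus E^\vee)$, where $E\oplus E^\vee$ carries the hyperbolic symplectic form. Let $\sigma_i$ be the elementary symmetric polynomials.

\begin{lemma}
\label{lem_pont}
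In the notation of Corollary~\ref{cor_split} we have
\[
f^Ap_i(\Tc)=\sigma_i\left(e(\Uc_1)^2,\dots,e(\Uc_n)^2\right),
\]
and $f^Ae(\Tc)=e(\Uc_1)\cdots e(\Uc_n)$ for even $r$.
\end{lemma}
\begin{proof}
The second formula is the multiplicativity of Thom classes. For the first one, regard a rank $2$ special linear bundle $\Uc$ as a symplectic bundle, and let $\overline{\Uc}$ be the same bundle with the opposite form. Exchanging the last two coordinates is an isomorphism of special linear bundles $\Uc\oplus\triv^2\cong\overline{\Uc}\oplus\triv^2$. As $\theta_2\theta_1=-\theta_1\theta_2$, we get $th(\overline{\Uc})=-th(\Uc)$. The diagonal and the antidiagonal are complementary Lagrangians in $\Uc\perp\overline{\Uc}$, so this sum is isometric to $\Uc\oplus\Uc^\vee$. Hence $b_*(\Uc\oplus\Uc^\vee)=1-e(\Uc)^2z^2$. Also $b_*(\triv\oplus\triv^\vee)=1$, and the formula follows from the multiplicativity of $b_*$.
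\end{proof}

\section{Cohomology rings of the special linear Grassmannians.}

\begin{definition}
For $n=[r/2]$ let $R_r\subset\Z[x_1,\dots,x_n]$ be the subring generated by the polynomials $p_i=\sigma_i(x_1^2,\dots,x_n^2)$ and, for even $r$, by $e=x_1\cdots x_n$.
\end{definition}

Let $\Tc$ be a special linear bundle of rank $r$ over $X$. By Lemma~\ref{lem_pont} and the injectivity of $f^A$, the substitution $x_j\mapsto e(\Uc_j)$ restricts to a ring homomorphism $R_r\to A^*(X)$ with $p_i\mapsto p_i(\Tc)$ and $e\mapsto e(\Tc)$.

Suppose that $r=a+b$ with $a,b\ge1$ and $ab$ even. Dividing the variables into two groups we get $R_r\subset R_a\otimes R_b$. On $SGr(a,\Tc)$, the homomorphism from $R_a\otimes R_b$ given by $\Tc_1$ and $\Tc_2$ extends the one given by $\Tc$. This is checked after splitting $\Tc_1$, $\Tc_2$ and the extension. So we have a ring homomorphism
\[
\phi_a\colon A^*(X)\otimes_{R_r}(R_a\otimes R_b)\to A^*(SGr(a,\Tc)).
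\]

\begin{lemma}
\label{lem_alg}
Let $r\ge3$, $x=x_1$ and $y=x_2\cdots x_n$. Then $R_2\otimes R_{r-2}$ is a free $R_r$-module with the basis $1,x,\dots,x^{r-2}$ for odd $r$, and $1,x,\dots,x^{r-2},y$ for even $r$.
\end{lemma}
\begin{proof}
Put $q_i=\sigma_i(x_2^2,\dots,x_n^2)$. We have $q_i=\sum_{j=0}^i(-1)^jp_{i-j}x^{2j}$, so the algebra is generated over $R_r$ by $x$ and, for even $r$, by $y$. The span of the listed elements is stable under multiplication by these generators. For odd $r$ this follows from $q_n=0$, and for even $r$ from
\[
xy=e,\qquad y^2=q_{n-1},\qquad xq_{n-1}=ey.
\]
Thus the $2n$ listed elements span the module. The element $x$ has $2n$ distinct conjugates $\pm x_j$ under the signed permutations fixing $R_r$. So the extension of the fraction fields has degree at least $2n$, and the listed elements are independent.
\end{proof}

\begin{theorem}
\label{thm_SGr}
If $ab$ is even, then $\phi_a$ is an isomorphism.
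\end{theorem}
\begin{proof}
The variety of decompositions of $\Tc$ into a sum of special linear bundles of ranks $a$ and $b$ is an affine bundle over both $SGr(a,\Tc)$ and $SGr(b,\Tc)$. So we may assume that $a$ is even, and we argue by induction on $a$, for all $X$ and $\Tc$ at once. By Lemma~\ref{lem_alg} and Theorem~\ref{thm_main}, $\phi_2$ takes a basis to a basis.

For $a\ge4$ let $F$ be the bundle $SGr(2,\Tc_1)$ over $SGr(a,\Tc)$. The same variety is the bundle $SGr(a-2,\Tc_2)$ over $SGr(2,\Tc)$. By induction, these two descriptions give
\begin{align*}
A^*(F)&\cong A^*(SGr(a,\Tc))\otimes_{R_a}(R_2\otimes R_{a-2}),\\
A^*(F)&\cong A^*(X)\otimes_{R_r}(R_2\otimes R_{a-2}\otimes R_b).
\end{align*}
Both isomorphisms are defined by the characteristic classes of the tautological bundles. Hence $\phi_a\otimes_{R_a}(R_2\otimes R_{a-2})$ is an isomorphism. By Lemma~\ref{lem_alg} this map is a direct sum of $a$ copies of $\phi_a$, so $\phi_a$ is an isomorphism too.
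\end{proof}

\begin{rem}
Take $X=pt$ and $a=2m$, and put $l=[b/2]$. Theorem~\ref{thm_SGr} presents the $A^*(pt)$-algebra $A^*(SGr(a,a+b))$ by the classes $p_1,\dots,p_m,e$ of $\Tc_1$, the classes $p_1',\dots,p_l'$ of $\Tc_2$ and, for even $b$, the Euler class $e'$ of $\Tc_2$. The relations are
\[
(1+p_1z+\dots+p_mz^m)(1+p_1'z+\dots+p_l'z^l)=1,\qquad e^2=p_m,
\]
together with $e'^2=p_l'$ and $ee'=0$ for even $b$. Eliminating the classes $p_j'$ one gets the truncated polynomial algebras of \cite[\S 12]{An1}.
\end{rem}

\end{document}
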